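\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathsf{V}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\VCat}{\mathsf{V}\text{-}\mathsf{Cat}}
\newcommand{\MET}{\mathsf{Met}}
\newcommand{\PROBMET}{\mathsf{ProbMet}}
\newcommand{\RECT}{\mathsf{Rect}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A largest Cartesian closed category]{The largest Cartesian closed category of probabilistic metric spaces containing the injectives}
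\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Injective probabilistic metric spaces form a Cartesian closed category. For every continuous t-norm, we show that there is a largest Cartesian closed full subcategory containing them, and we describe its objects, products and function spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Since Lawvere's work \cite{Law73}, metric spaces have been studied alongside ordered sets as categories enriched in a quantale $\V$. The analogy is less close for function spaces: ordered sets form a Cartesian closed category, but metric spaces do not. Clementino and Hofmann \cite{CH06} characterised the exponentiable $\V$-categories, and Stubbe and Yu \cite{SY25} determined when all $\V$-categories are exponentiable. Hofmann and Reis \cite{HR13} found the condition on $\V$ under which the injective $\V$-categories are exponentiable. They deduced that, for the product t-norm, the injective probabilistic metric spaces form a Cartesian closed category. Their sufficient condition was extended to $(\mathbb{T},\V)$-categories in \cite{CHR20}. Following \cite{ELS04}, Ribeiro \cite{Rib19} obtained Cartesian closed categories as coreflective hulls of suitable classes of exponentiable objects. The largest category arising in this way consists of the \emph{exponentiably generated} spaces.

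In this paper we ask how far the Cartesian closed category of \cite{HR13} can be enlarged. The question is modelled on Smyth's theorem in domain theory \cite{Smy83}. Its closest relative in our setting appears to be the result of Lai and Luo \cite{LL24}, who found the largest Cartesian closed category of $[0,1]$-categories among those which are both concretely reflective and concretely coreflective. We impose no closure condition, and we allow a subcategory to have products of its own.

Our main result (Theorem \ref{thm:main}) answers the question for every continuous t-norm. We call a probabilistic metric space \emph{rectilinear} if its distances are realised by chains of small steps, each of which, up to a small total error, either covers distance or loses probability but not both. The rectilinear spaces form a Cartesian closed category which contains the injective spaces, with the same function spaces. Moreover, \emph{every} Cartesian closed full subcategory containing the space $\Delta$ of distribution functions consists of rectilinear spaces. Unless the t-norm is the minimum, this category is strictly larger than that of exponentiably generated spaces; graphs of singular functions lie in the difference. Along the way we prove the converse of the Cartesian closedness result of \cite{HR13}, and determine the left-continuous t-norms for which that result holds.

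\section{Background on quantale-enriched categories}

\subsection{$\V$-categories and $\V$-graphs}

We fix a commutative quantale $\V=(\V,\otimes,k)$ with $k=\top\neq\bot$ whose underlying lattice is a frame, and write $\hom(u,-)$ for the right adjoint of $u\otimes-$. A \emph{$\V$-graph} $(X,a)$ is a set with a map $a:X\times X\to\V$ such that $a(x,x)=k$. It is a \emph{$\V$-category} if moreover $a(x,y)\otimes a(y,z)\le a(x,z)$. A \emph{$\V$-functor} $f:(X,a)\to(Y,b)$ satisfies $a(x,y)\le b(f(x),f(y))$; in particular, constant maps are $\V$-functors. A $\V$-category is \emph{symmetric} if $a(x,y)=a(y,x)$, and \emph{separated} if $a(x,y)=k=a(y,x)$ implies $x=y$.

The product of $(X,a)$ and $(Y,b)$ in $\VCat$ carries the structure
\[
(a\times b)((x,y),(x',y'))=a(x,x')\wedge b(y,y'),
\]
and we use the same notation for $\V$-graphs. The least $\V$-category structure above a $\V$-graph structure $b$ is
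\[
\overline{b}(y,y')=\bigvee\{b(y_0,y_1)\otimes\dots\otimes b(y_{n-1},y_n)\mid n\ge1,\ y_0=y,\ y_n=y'\}.
\]
The \emph{final structure} on a set $Y$ for a family of maps $h_j:(Y_j,b_j)\to Y$ is $\overline{b}$, where $b$ is the least $\V$-graph structure with $b_j(z,z')\le b(h_j(z),h_j(z'))$ for all $j,z,z'$.

\subsection{Exponentiable and injective $\V$-categories}

A $\V$-category $X$ is \emph{exponentiable} if $X\times-:\VCat\to\VCat$ has a right adjoint. Exponentiable objects are closed under finite products.

\begin{theorem}[\cite{CH06}]\label{thm:CH}
A $\V$-category $(X,a)$ is exponentiable if and only if, for all $x,z\in X$ and $u,v\in\V$,
\[
a(x,z)\wedge(u\otimes v)\le\bigvee_{y\in X}(a(x,y)\wedge u)\otimes(a(y,z)\wedge v).
\]
\end{theorem}

A $\V$-category is \emph{injective} if $\V$-functors into it extend, up to equivalence, along fully faithful $\V$-functors. The $\V$-category $\V=(\V,\hom)$ is injective and separated, so every $\V$-functor from a subspace of $Y$ to $\V$ has an extension to $Y$. Note that $\varphi:(X,a)\to\V$ is a $\V$-functor precisely when $\varphi(x)\otimes a(x,y)\le\varphi(y)$ for all $x,y$.

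\begin{theorem}[\cite{HR13}]\label{thm:HR}
Every injective $\V$-category is exponentiable if and only if $\V$ is exponentiable, if and only if
\begin{equation}\tag{I}\label{eq:I}
w\wedge(u\otimes v)=\bigvee\{u'\otimes v'\mid u'\le u,\ v'\le v,\ u'\otimes v'\le w\}
\end{equation}
for all $u,v,w\in\V$. In this case the injective $\V$-categories are closed under products and exponentials, and so form a Cartesian closed category.
\end{theorem}

All subcategories below are full. We call a subcategory Cartesian closed if it is so as an abstract category.

\section{Probabilistic metric spaces}

\subsection{Distribution functions}

Let $*$ be a left-continuous t-norm, that is, a commutative quantale structure on $[0,1]$ with neutral element $1$. Let $\Delta$ be the set of maps $F:[0,\infty]\to[0,1]$ with $F(r)=\sup_{s<r}F(s)$ for all $r$. Suprema and finite infima in $\Delta$ are pointwise, and $\Delta$ is a quantale with
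\[
(F\otimes G)(r)=\sup_{r_1+r_2\le r}F(r_1)*G(r_2).
\]
For $0\le r<\infty$, let $f_{r,\alpha}$ be $0$ on $[0,r]$ and $\alpha$ on $(r,\infty]$. Then $k=f_{0,1}$ and $f_{r,\alpha}\otimes f_{s,\beta}=f_{r+s,\alpha*\beta}$, and every element of $\Delta$ is a supremum of such step functions. The map $F\mapsto F(\infty)$ preserves suprema, finite infima and the tensor. As in \cite{HR13}, a \emph{probabilistic metric space}, or just a \emph{space}, is a $\Delta$-category, and $\PROBMET=\Delta\text{-}\mathsf{Cat}$; see \cite{SS83} for the classical theory.

\subsection{Gauges}

In the rest of this section $*$ is continuous. By the theorem of Mostert and Shields (see \cite{KMP00}), the non-idempotent elements of $[0,1]$ form a disjoint union of open intervals, the \emph{blocks}. One has $\alpha*\beta=\min(\alpha,\beta)$ unless $\alpha$ and $\beta$ lie in a common block. For each block $(\sigma,\tau)$ we fix an additive generator: a continuous, strictly decreasing map $\gamma:[\sigma,\tau]\to[0,\infty]$ with $\gamma(\tau)=0$ and
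\[
\gamma(\alpha*\beta)=\min(\gamma(\alpha)+\gamma(\beta),\gamma(\sigma))\qquad(\alpha,\beta\in[\sigma,\tau]).
\]
A \emph{gauge} is a map $g:[0,1]\to[0,\infty]$ with a \emph{bound} $\kappa\in(0,\infty]$, of one of two kinds.
\begin{enumerate}
\item For a block $(\sigma,\tau)$: $g=\infty$ on $[0,\sigma]$, $g=\gamma$ on $(\sigma,\tau]$, $g=0$ on $[\tau,1]$, and $\kappa=\gamma(\sigma)$.
\item For $\sigma<1$ such that some interval $(\sigma,\sigma+\delta)$ consists of idempotents: $g=\infty$ on $[0,\sigma]$, $g=0$ on $(\sigma,1]$, and $\kappa=\infty$.
\end{enumerate}
For the product t-norm the only gauge is $g=-\ln$, with $\kappa=\infty$. The following properties are immediate from the description of $*$.
\begin{enumerate}
\item[(G1)] $g(1)=0$, $g(\sup A)=\inf g(A)$, and all finite values of $g$ are less than $\kappa$.
\item[(G2)] For $t<\kappa$, one has $g(\alpha*\beta)<t$ if and only if $g(\alpha)+g(\beta)<t$.
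\item[(G3)] If $g(\alpha)<\infty$ and $\eps>0$, then $\alpha$ is a finite $*$-product of elements $\beta$ with $g(\beta)\le\eps$.
\item[(G4)] If $\alpha<\beta$, then $g(\beta)<g(\alpha)$ for some gauge $g$.
\end{enumerate}
For (G4), use a block meeting $(\alpha,\beta)$ if there is one, and otherwise the gauge of the second kind with $\sigma=\alpha$.

Given a gauge $g$, put $Q=(0,\infty)\times(0,\kappa)$ and
\[
U(F)=U_g(F)=\{(r,t)\in Q\mid g(F(r))<t\}\qquad(F\in\Delta).
\]
We order $\mathbb{R}^2$ coordinatewise, write $p<q$ for strict inequality in both coordinates, and put $\one=(1,1)$. Then $U(f_{r,\alpha})=\{p\in Q\mid p>(r,g(\alpha))\}$. We shall also need the operator
\[
\theta:\Delta\to\Delta,\qquad \theta F(r)=F(r/2)\vee\big(F(r)*F(r)\big),
\]
which satisfies $\theta F\le F$ and $\theta k=k$.

\begin{lemma}\label{lem:U}
Each $U(F)$ is an open up-set of $Q$. The map $U$ sends suprema to unions and finite infima to intersections, and
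\begin{align*}
U(F\otimes G)&=(U(F)+U(G))\cap Q,\\
U(\theta F)&=Q\cap\{(2r,t),\,(r,2t)\mid(r,t)\in U(F)\}.
\end{align*}
Furthermore, $F\le G$ if and only if $U_g(F)\subseteq U_g(G)$ for every gauge $g$.
\end{lemma}
\begin{proof}
Openness and the statements on suprema and infima follow from (G1) and the left continuity of $F$. By (G1) and (G2), a point $(r,t)\in Q$ lies in $U(F\otimes G)$ precisely when $g(F(r_1))+g(G(r_2))<t$ for some $r_1+r_2=r$. This gives the first formula, and the second follows from (G2) as well. If $G(r)<F(r)$ with $0<r<\infty$, then (G4) provides $g$ and $t<\kappa$ with $g(F(r))<t<g(G(r))$, so that $(r,t)\in U_g(F)\setminus U_g(G)$.
\end{proof}

\subsection{Paths}

Let $(X,a)$ be a $\Delta$-graph and fix a gauge. We write $U(x,y)$ for $U(a(x,y))$. A \emph{step} from $x$ to $y$ with \emph{label} $p$ is a triple $(x,p,y)$ with $p\in U(x,y)$. Every $p\in Q$ labels a \emph{stationary} step $(x,p,x)$. A \emph{path} is a finite sequence of consecutive steps, and its \emph{length} is the sum of its labels. Lemma \ref{lem:U} gives the following rules, which we use without further mention.
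\begin{itemize}
\item A map is a $\Delta$-functor if and only if it sends steps to steps, for every gauge.
\item A step in $X\times Y$ is a pair of steps with the same label.
\item If a space has a path from $x$ to $z$ of length at most $p\in Q$, then $p\in U(x,z)$.
\item A point $p\in Q$ lies in $U(\overline{b}(y,y'))$ if and only if it is the length of a path from $y$ to $y'$ in $(Y,b)$. In particular, each label for a final structure is the length of a path whose steps are stationary or are images of steps.
\end{itemize}

\begin{proposition}\label{prop:exp}
A space $X$ is exponentiable if and only if, for every gauge and all $p,q\in Q$ with $p+q\in U(x,z)$, there is some $y$ with $p\in U(x,y)$ and $q\in U(y,z)$.
\end{proposition}
\begin{proof}
Sufficiency follows by applying $U$ to both sides of the inequality in Theorem \ref{thm:CH}. Conversely, let $X$ be exponentiable and let $g$ be of the first kind. Choose $\eta>0$ with $p-\eta\one,\,q-\eta\one\in Q$ and $p+q-\eta\one\in U(x,z)$. Since $g$ takes all values in $[0,\kappa)$, there are step functions $u,v$ with
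\[
U(u)=\{p'\in Q\mid p'>p-\eta\one\},\qquad U(v)=\{q'\in Q\mid q'>q-\eta\one\}.
\]
Then $p+q-\eta\one\in U(a(x,z)\wedge(u\otimes v))$. By Theorem \ref{thm:CH} it equals $p'+q'$, with $p'\in U(x,y)\cap U(u)$ and $q'\in U(y,z)\cap U(v)$ for some $y$. This forces $p'<p$ and $q'<q$. For a gauge of the second kind, membership in $U(F)$ depends only on the first coordinate, and the same argument applies to that coordinate.
\end{proof}

\section{Cartesian closed categories containing $\V$}

\subsection{A necessary condition}

Let $\C$ be a Cartesian closed subcategory of $\VCat$ with $\V\in\C$, and let $X=(X,a)\in\C$. Since constant maps are $\V$-functors, the terminal object of $\C$ has exactly one point, and it represents the forgetful functor. Hence the product of $X$ and $Y$ in $\C$ has underlying set $X\times Y$, and its structure lies below that of the usual product. Likewise, the exponential of $X$ and $\V$ in $\C$ is the set $E$ of all $\V$-functors $X\to\V$ with some structure $e$. We need two consequences.
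\begin{itemize}
\item For $Y\in\C$, every $\V$-functor $X\times Y\to\V$ on the usual product has a transpose $Y\to(E,e)$.
\item For every $\V$-functor $X\to(E,e)$, $x\mapsto\varphi_x$, the diagonal $x\mapsto\varphi_x(x)$ is a $\V$-functor $X\to\V$.
\end{itemize}

\begin{lemma}\label{lem:E}
Let $\varphi,\psi\in E$ and $u\in\V$. If $\varphi(x)\otimes(a(x,y)\wedge u)\le\psi(y)$ for all $x,y\in X$, then $u\le e(\varphi,\psi)$.
\end{lemma}
\begin{proof}
Put $\chi=\varphi\wedge\psi\in E$. If $u=k$, then $\chi=\varphi$. Otherwise, consider the subspace $\{k,u\}$ of $\V$. Since $\hom(k,u)=u$ and $\chi\le\varphi$, the map
\[
X\times\{k,u\}\to\V,\qquad(x,k)\mapsto\varphi(x),\quad(x,u)\mapsto\chi(x)
\]
is a $\V$-functor. Extending it to $X\times\V$ and transposing, we obtain a $\V$-functor $\V\to E$ with $k\mapsto\varphi$ and $u\mapsto\chi$. So $u\le e(\varphi,\chi)$ in either case. The same argument for the $\V$-functor $X\times\{\bot,k\}\to\V$ given by $(x,\bot)\mapsto\chi(x)$ and $(x,k)\mapsto\psi(x)$ shows that $k\le e(\chi,\psi)$.
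\end{proof}

In the next result $Y$ is not required to belong to $\C$.

\begin{theorem}\label{thm:nec}
Let $(Y,b)$ be a $\V$-graph and $f:X\to(Y,\overline{b})$ a $\V$-functor. Then, for all $x,z\in X$,
\[
a(x,z)\le\overline{a\times b}\,\big((x,f(x)),(z,f(z))\big).
\]
\end{theorem}
\begin{proof}
Fix $x$ and put $\varphi_y(z)=\overline{a\times b}\,((x,f(x)),(z,y))$. Then
\[
\varphi_y(z)\otimes(a(z,z')\wedge b(y,y'))\le\varphi_{y'}(z').
\]
For $y=y'$ this says that $\varphi_y\in E$, and Lemma \ref{lem:E} gives $b(y,y')\le e(\varphi_y,\varphi_{y'})$. Since $e$ is transitive, $y\mapsto\varphi_y$ is a $\V$-functor $(Y,\overline{b})\to E$. Composing with $f$ and taking the diagonal, we find that $z\mapsto\varphi_{f(z)}(z)$ is a $\V$-functor $X\to\V$. Its value at $x$ is $k$, so its value at $z$ is at least $a(x,z)$.
\end{proof}

We say that $H\subseteq\V$ \emph{generates} $\V$ if $k\in H$ and every element of $\V$ is a supremum of finite tensor products of elements of $H$.

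\begin{corollary}\label{cor:gen}
If $H$ generates $\V$, then $a(x,z)$ is the supremum of all elements
\[
(a(x_0,x_1)\wedge h_1)\otimes\dots\otimes(a(x_{n-1},x_n)\wedge h_n)
\]
with $x_0=x$, $x_n=z$, $h_i\in H$ and $h_1\otimes\dots\otimes h_n\le a(x,z)$.
\end{corollary}
\begin{proof}
Define a $\V$-graph on $\V$ by $b(u,v)=\bigvee\{h\in H\mid h\le\hom(u,v)\}$. If $h_1\otimes\dots\otimes h_n\le\hom(u,v)$ with $h_i\in H$, then the chain $u,\ u\otimes h_1,\ \dots,\ u\otimes h_1\otimes\dots\otimes h_{n-1},\ v$ shows that $h_1\otimes\dots\otimes h_n\le\overline{b}(u,v)$. Hence $\overline{b}=\hom$. Apply Theorem \ref{thm:nec} to $f=a(x,-)$ and distribute $\wedge$ and $\otimes$ over the suprema defining $b$. The elements $h_i$ occurring along a chain from $k$ to $a(x,z)$ have product at most $\hom(k,a(x,z))=a(x,z)$. The reverse inequality is clear.
\end{proof}

We also obtain the converse of the last assertion of Theorem \ref{thm:HR}.

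\begin{corollary}\label{cor:converse}
If $\C$ is closed under binary products in $\VCat$, then every object of $\C$ is exponentiable in $\VCat$. In particular, the injective $\V$-categories form a Cartesian closed category if and only if $\V$ satisfies \eqref{eq:I}.
\end{corollary}
\begin{proof}
Fix $x\in X$ and $u,v\in\V$, and define elements of $E$ by
\[
\varphi=a(x,-),\qquad\chi=\varphi\wedge u,\qquad\psi(z)=\bigvee_{y\in X}\chi(y)\otimes(a(y,z)\wedge v).
\]
By Lemma \ref{lem:E}, $u\le e(\varphi,\chi)$ and $v\le e(\chi,\psi)$, so $u\otimes v\le e(\varphi,\psi)$. Evaluation is now a $\V$-functor on the usual product $X\times E$. Hence $a(x,z)\wedge(u\otimes v)\le\hom(\varphi(x),\psi(z))=\psi(z)$, and Theorem \ref{thm:CH} applies.
\end{proof}

\begin{remark}\label{rem:sym}
Let $\V_s$ be $\V$ with the structure $\hom_s(u,v)=\hom(u,v)\wedge\hom(v,u)$. Corollary \ref{cor:gen} remains true if $\C$ consists of symmetric $\V$-categories and contains $\V_s$ instead of $\V$. Indeed, a symmetric $\V$-category has the same $\V$-functors into $\V$ and into $\V_s$. In Lemma \ref{lem:E}, assume the inequality also with $\varphi$ and $\psi$ interchanged. Then either $u=k$ and $\varphi=\psi$, or the pair $\varphi,\psi$ defines a $\V$-functor $X\times\{k,u\}\to\V$, which we extend to $X\times\V_s$. This proves Theorem \ref{thm:nec} for symmetric $b$. Finally, if $h_1\otimes\dots\otimes h_n\le\hom_s(u,v)$, then the elements
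\[
w_i=(u\otimes h_1\otimes\dots\otimes h_i)\vee(v\otimes h_{i+1}\otimes\dots\otimes h_n)
\]
satisfy $w_0=u$, $w_n=v$ and $h_i\le\hom_s(w_{i-1},w_i)$. So the proof of Corollary \ref{cor:gen} works with $\hom_s$. The case $n=2$ and Theorem \ref{thm:CH} also show that $\V_s$ is exponentiable whenever \eqref{eq:I} holds.
\end{remark}

\subsection{Example: left-continuous t-norms}

The reduction to step functions in the next proof is the one used for the product t-norm in \cite{HR13}.

\begin{proposition}\label{prop:tnorm}
For a left-continuous t-norm $*$, the following assertions are equivalent.
\begin{enumerate}
\item Every injective probabilistic metric space is exponentiable.
\item The injective probabilistic metric spaces form a Cartesian closed category.
\item For all $\alpha,\beta\in[0,1]$, the set $\{\alpha'*\beta'\mid\alpha'\le\alpha,\ \beta'\le\beta\}$ is dense in $[0,\alpha*\beta]$.
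\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:HR} and Corollary \ref{cor:converse}, both (1) and (2) say that $\Delta$ satisfies \eqref{eq:I}, whereas (3) says that $([0,1],*)$ does. Evaluation at $\infty$ transfers \eqref{eq:I} from $\Delta$ to $[0,1]$. For the converse, only the inequality $\le$ in \eqref{eq:I} needs proof. Its left-hand side preserves suprema in each variable and its right-hand side is monotone, so we may take $u=f_{r,\alpha}$, $v=f_{s,\beta}$ and $w=f_{t,\delta}$. With $r'=\max(r,t-s)$, assertion (3) gives
\[
w\wedge(u\otimes v)=f_{r'+s,\,\min(\delta,\alpha*\beta)}=\bigvee\{f_{r',\alpha'}\otimes f_{s,\beta'}\mid\alpha'\le\alpha,\ \beta'\le\beta,\ \alpha'*\beta'\le\delta\}.\qedhere
\]
\end{proof}

\begin{examples}\label{ex:tnorm}
(1) Every continuous t-norm satisfies these conditions. So does the discontinuous t-norm given by $\alpha*\beta=\alpha\beta$ for $\alpha,\beta\le\frac12$ and $\alpha*\beta=\min(\alpha,\beta)$ otherwise.

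(2) Let $*$ be the nilpotent minimum: $\alpha*\beta=\min(\alpha,\beta)$ if $\alpha+\beta>1$, and $\alpha*\beta=0$ otherwise. It violates (3) at $\alpha=\beta=0.6$. Thus, contrary to a remark in the arXiv version of \cite{HR13}, a linearly ordered quantale need not satisfy \eqref{eq:I}.

In fact, for this t-norm \emph{no} Cartesian closed subcategory contains $\Delta$. To see this, let $Y=\Delta\sqcup\{\star\}$ and $b(F,\star)=b(\star,F)=f_{0,0.6}$. Put $b(F,G)=\hom(F,G)$ if $\hom(F,G)(\infty)>0.6$, and $b(F,G)=\bot$ otherwise. Since $f_{0,0.6}$ is idempotent, the inclusion $\Delta\to(Y,\overline{b})$ is a $\Delta$-functor. If $\Delta$ belonged to a Cartesian closed subcategory, Theorem \ref{thm:nec} with $x=k$ and $z=f_{0,0.2}$ would give a chain in $\Delta\times Y$ from $(x,x)$ to $(z,z)$ whose values at $\infty$ have non-zero product. This product is at most $\hom(x,z)(\infty)=0.2$. Hence one factor is at most $0.2$, and all the others exceed $0.8$. The projection of the chain to $Y$ therefore avoids $\star$, and all its values at $\infty$ exceed $0.6$. So does their product, which contradicts $\hom(x,z)(\infty)=0.2$.
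\end{examples}

\subsection{Example: metric spaces}

For $\V=([0,\infty],\geqslant,+)$ we obtain Lawvere's category $\MET$. Here our question has a simple answer.

\begin{proposition}
The exponentiable metric spaces form the largest Cartesian closed subcategory of $\MET$ containing $[0,\infty]$.
\end{proposition}
\begin{proof}
By \cite{CH06}, $(X,d)$ is exponentiable if and only if, whenever $d(x,z)=r+s<\infty$ and $\delta>0$, some $y$ satisfies $d(x,y)<r+\delta$ and $d(y,z)<s+\delta$. Equivalently, whenever $d(x,z)<\infty$ and $\delta>0$, there is a chain from $x$ to $z$ whose successive distances are at most $\delta$ and have sum at most $d(x,z)+\delta$. This property passes to final structures. So the exponentiable spaces are coreflective and closed under finite products, and the coreflection of $Z^X$ is an exponential for them. They include $[0,\infty]$.

If $X$ lies in a Cartesian closed subcategory containing $[0,\infty]$ and $d(x,z)<\infty$, apply Corollary \ref{cor:gen} with $H=[0,\delta]$. We obtain a chain with successive distances $d_i$, and numbers $h_i\le\delta$, such that $\sum\max(d_i,h_i)\le d(x,z)+\delta\le\sum h_i+\delta$. Hence $d_i\le2\delta$ for all $i$, and $X$ is exponentiable.
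\end{proof}

\section{Rectilinear spaces}

\subsection{Staircases}

From now on $*$ is a continuous t-norm. For $p=(r,t)$ with $r,t\ge0$, put $|p|=r+t$ and $m(p)=\min(r,t)$. A path with labels $p_1,\dots,p_n$ is an \emph{$\eps$-staircase} if
\[
|p_i|\le\eps\quad\text{for all }i\qquad\text{and}\qquad\sum_{i=1}^n m(p_i)\le\eps.
\]
A space $X$ is \emph{rectilinear} if, for every gauge, all $x,z\in X$, every $p\in U(x,z)$ and every $\eps>0$, there is an $\eps$-staircase of length $p$ from $x$ to $z$. We write $\RECT$ for the subcategory of rectilinear spaces.

Every $(r,t)\in Q$ is the sum of the labels of a stationary $\eps$-staircase: take $n$ copies each of $\frac1n(r-\eta,\eta)$ and $\frac1n(\eta,t-\eta)$, with $\eta$ small and $n$ large. Consequently it suffices in the definition to find staircases of length \emph{at most} $p$, since we can apply this to $p-\eta\one$ and then append stationary steps.

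For the product t-norm the definition reads as follows. Whenever $a(x,z)(r)>\alpha>0$ and $\eps>0$, there are points $x=x_0,\dots,x_n=z$ and numbers $r_i,t_i>0$ with $r_i+t_i\le\eps$ and
\[
a(x_{i-1},x_i)(r_i)>\exp(-t_i),\qquad\sum r_i=r,\qquad\sum t_i=-\ln\alpha,\qquad\sum\min(r_i,t_i)\le\eps.
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every exponentiable space $X$ is rectilinear, and so is $X\times Y$ for every rectilinear $Y$.
\item The final structure for a family of maps from rectilinear spaces is rectilinear. Hence $\RECT$ is coreflective in $\PROBMET$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{prop:exp}, every decomposition of a label in $X$ into a sum of elements of $Q$ is realised by a path with the same end points. Apply this to the labels of a stationary staircase, or to those of a staircase in $Y$.

(2) A label is the length of a path of $n$ steps, each stationary or the image of a step in a rectilinear space. Replace each of them by an $(\eps/n)$-staircase. The coreflection of $Y$ is the final structure for all $\Delta$-functors from rectilinear spaces to $Y$.
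\end{proof}

In a rectilinear space we cannot prescribe both coordinates of the labels of a path, but we can prescribe either one.

\begin{lemma}\label{lem:cut}
Let $X$ be rectilinear, $(r,t)\in U(x,z)$ and $r=r_1+\dots+r_n$ with $r_i>0$. Then there is a path from $x$ to $z$ with labels $(r_i,t_i)$ and $\sum t_i=t$. The same holds with the two coordinates interchanged.
\end{lemma}
\begin{proof}
By induction we may assume $n=2$. Choose $\eta>0$ with $(r-\eta,t-\eta)\in U(x,z)$, and an $(\eta/2)$-staircase $x_0,\dots,x_N$ of this length. Let $j\le N$ be maximal such that the first coordinates of the first $j$ labels have sum less than $r_1$. The remaining first coordinates have sum less than $r_2$. This is trivial for $j=N$, and otherwise their sum is at most $(r-\eta)-(r_1-\eta/2)$. Let $t_1$ be $\eta/2$ plus the sum of the second coordinates of the first $j$ labels, and put $t_2=t-t_1$. Then $(r_1,t_1)\in U(x,x_j)$ and $(r_2,t_2)\in U(x_j,z)$. The argument is symmetric in the coordinates.
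\end{proof}

\subsection{Products}

Throughout this subsection $X=(X,a)$ and $Y=(Y,b)$ are rectilinear. Their staircases may run through horizontal and vertical stretches in different orders. They can nevertheless be synchronised, at the cost of doubling one coordinate.

\begin{lemma}\label{lem:sync}
Let $(r,t)\in U(x,x')\cap U(y,y')$ and $\eps>0$. If $(r,2t)\in Q$, then there is an $\eps$-staircase of length $(r,2t)$ from $(x,y)$ to $(x',y')$ in $X\times Y$. The same holds for $(2r,t)$.
\end{lemma}
\begin{proof}
Take an $(\eps/2)$-staircase of length $(r,t)$ from $x$ to $x'$, with labels $(r_i,t_i)$ for $1\le i\le n$. By Lemma \ref{lem:cut} there is a path from $y$ to $y'$ with labels $(r_i,t_i')$ and $\sum t_i'=t$. Replace its $i$-th step by an $\frac{\eps}{2n}$-staircase of the same length, with labels $(r_{ij},t'_{ij})$. Using Lemma \ref{lem:cut} again, replace the $i$-th step in $X$ by a path with labels $(r_{ij},t_{ij})$ and $\sum_jt_{ij}=t_i$.

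Together the two paths give a path in $X\times Y$ with labels $p_{ij}=(r_{ij},t_{ij}+t'_{ij})$ and length $(r,2t)$. We have $|p_{ij}|\le\eps$ and
\[
\sum_{i,j}m(p_{ij})\le\sum_{i,j}\min(r_{ij},t_{ij})+\sum_{i,j}\min(r_{ij},t'_{ij})\le\sum_i\min(r_i,t_i)+\frac{\eps}{2}\le\eps.
\]
For $(2r,t)$, interchange the coordinates.
\end{proof}

This suggests the definition
\[
X\boxtimes Y=\Big(X\times Y,\ \overline{\theta(a\times b)}\Big),
\]
where $\theta$ is applied to each value of $a\times b$. This structure lies below $a\times b$. By Lemma \ref{lem:U}, if $p\in U(F)$ and $p+m(p)\one\in Q$, then $p+m(p)\one\in U(\theta F)$. Replacing each label $p_i$ by $p_i+m(p_i)\one$, we therefore find:
\begin{equation}\label{eq:transfer}
\begin{minipage}{0.85\textwidth}
if $p\in Q$, an $\eta$-staircase of length $p-\eta\one$ in $X\times Y$ yields a $2\eta$-staircase of length at most $p$ in $X\boxtimes Y$, with the same end points.
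\end{minipage}
\end{equation}

\begin{proposition}\label{prop:prod}
The space $X\boxtimes Y$ is rectilinear, and it is the product of $X$ and $Y$ in $\RECT$.
\end{proposition}
\begin{proof}
Each label in $X\boxtimes Y$ is the length of a path in the graph $\theta(a\times b)$. So it suffices to replace a single step of this graph, with label $p$, by arbitrarily fine staircases in $X\boxtimes Y$ of length at most $p$. For all small $\eta>0$, the point $p-\eta\one$ is still a label between the same end points in this graph. By Lemma \ref{lem:U} it has the form $(r,2t)$ or $(2r,t)$, where $(r,t)$ is a label between them in $X\times Y$. Lemma \ref{lem:sync} gives an $\eta$-staircase of length $p-\eta\one$ in $X\times Y$, and \eqref{eq:transfer} applies.

The projections from $X\boxtimes Y$ are $\Delta$-functors. Let $Z$ be rectilinear, $h:Z\to X\times Y$ a $\Delta$-functor and $p\in U(z,z')$. For small $\eta$ there is an $\eta$-staircase of length $p-\eta\one$ from $z$ to $z'$. Applying \eqref{eq:transfer} to its image, we see that $p$ is a label from $h(z)$ to $h(z')$ in $X\boxtimes Y$. Thus $h:Z\to X\boxtimes Y$ is a $\Delta$-functor.
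\end{proof}

\begin{proposition}\label{prop:final}
Assume that $Y$ carries the final structure for a jointly surjective family $h_j:Y_j\to Y$ with all $Y_j$ rectilinear. Then $X\boxtimes Y$ carries the final structure for the maps $1\times h_j:X\boxtimes Y_j\to X\boxtimes Y$.
\end{proposition}
\begin{proof}
Let $c$ be the structure of $X\boxtimes Y$ and $c'$ the final one. By Proposition \ref{prop:prod} the maps $1\times h_j$ are $\Delta$-functors, so $c'\le c$.

We claim that, if $q$ labels a step from $(x,y)$ to $(x',y')$ in $X\times Y$ and $q+3m(q)\one\in Q$, then $q+3m(q)\one$ labels a $c'$-step between these points. Let $q=(r,t)$ with $t\le r$; the other case is symmetric. There is a path of length $q$ from $y$ to $y'$, with labels $(r_i,t_i')$, each of whose steps is the image of a step in some $Y_{j(i)}$. (For stationary steps we use joint surjectivity.) By Lemma \ref{lem:cut} there is a path from $x$ to $x'$ with labels $(r_i,t_i)$ and $\sum t_i=t$. The $i$-th steps combine to a step with label $(r_i,t_i+t_i')$ in $X\times Y_{j(i)}$, hence to a step with label $(r_i,2(t_i+t_i'))$ in $X\boxtimes Y_{j(i)}$. The images of these steps form a $c'$-path of length $(r,4t)\le q+3m(q)\one$, which proves the claim.

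Now let $p$ label a $c$-step. Since $X\boxtimes Y$ is rectilinear, for small $\eta$ its end points are joined by an $\eta$-staircase of length $p-3\eta\one$. The steps of this staircase are also steps in $X\times Y$. By the claim we obtain a $c'$-path of length at most $p$. Hence $c\le c'$.
\end{proof}

\subsection{The largest Cartesian closed category}

It remains to show that rectilinearity is necessary.

\begin{proposition}\label{prop:max}
If a space $X$ satisfies the conclusion of Corollary \ref{cor:gen} for every generating subset of $\Delta$, then $X$ is rectilinear.
\end{proposition}
\begin{proof}
Fix a gauge $g$, a label $p\in U(x,z)$ and $\eps>0$. Since $f_{r,\alpha}=f_{r,1}\otimes f_{0,\alpha}$, property (G3) shows that $\Delta$ is generated by
\[
H=\{f_{r,1}\mid r\le\eps\}\cup\{f_{0,\alpha}\mid g(\alpha)\le\eps\text{ or }g(\alpha)=\infty\}.
\]
For $h\in H$, the set $U(h)$ is either empty or of the form $\{q\in Q\mid q>d\}$, where $d\ge0$ lies on a coordinate axis and $|d|\le\eps$.

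Let $K$ be the closure of $U(x,z)$ in $\mathbb{R}^2$, and choose $p'\in U(x,z)$ with $p'<p$. Let $p_0$ minimise $|q|$ on the compact set $\{q\in K\mid q\le p'\}$. Then $p_0$ is a minimal element of $K$. By compactness there is $\delta\in(0,\eps)$ such that $p_1=p_0+\delta\one\le p$ and
\begin{equation}\label{eq:min}
q\in K\ \text{ and }\ q\le p_1\quad\Longrightarrow\quad|q|>|p_0|-\eps.
\end{equation}
Indeed, otherwise we could let $\delta\to0$ and find $q\in K$ with $q\le p_0$ and $|q|\le|p_0|-\eps$.

We have $p_1\in U(x,z)$, since $p_0\in K$ and $p_0<p_1\in Q$. By hypothesis and Lemma \ref{lem:U}, there are $h_1,\dots,h_n\in H$ with $h_1\otimes\dots\otimes h_n\le a(x,z)$, and a path of length $p_1$ from $x$ to $z$ with labels $q_i\in U(h_i)$. Write $U(h_i)=\{q\in Q\mid q>d_i\}$ as above. For all small $\eta>0$,
\[
\sum_i(d_i+\eta\one)\in U(h_1\otimes\dots\otimes h_n)\subseteq U(x,z).
\]
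Hence $\sum d_i\in K$ and $\sum d_i\le p_1$. By \eqref{eq:min},
\[
\sum_i|q_i-d_i|=|p_1|-\Big|\sum_id_i\Big|<2\delta+\eps<3\eps.
\]
Since $d_i$ lies on an axis, $m(q_i)\le|q_i-d_i|$; and $|q_i|\le|d_i|+3\eps\le4\eps$. So our path is a $4\eps$-staircase of length at most $p$.
\end{proof}

\begin{theorem}\label{thm:main}
For every continuous t-norm, $\RECT$ is the largest Cartesian closed subcategory of $\PROBMET$ containing $\Delta$. It is coreflective and contains all exponentiably generated spaces, in particular all injective ones. Its inclusion of the injective spaces preserves finite products and exponentials.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:prod}, $\RECT$ has finite products. We construct exponentials in the way usual for topological categories (see \cite[Section 27]{AHS}). For $X,Z\in\RECT$, let $[X,Z]$ be the set of $\Delta$-functors $X\to Z$. Give it the final structure for all maps $Y\to[X,Z]$, with $Y\in\RECT$, whose transpose $X\boxtimes Y\to Z$ is a $\Delta$-functor. This family is jointly surjective, as one sees by taking $Y$ to be a point. The space $[X,Z]$ is rectilinear by Lemma \ref{lem:basic}, and evaluation $X\boxtimes[X,Z]\to Z$ is a $\Delta$-functor by Proposition \ref{prop:final}. By construction, the transpose of every $\Delta$-functor $X\boxtimes Y\to Z$ is a $\Delta$-functor $Y\to[X,Z]$. So $\RECT$ is Cartesian closed.

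Injective spaces, among them $\Delta$, are exponentiable by Proposition \ref{prop:tnorm}. The inclusions and coreflectivity now follow from Lemma \ref{lem:basic}. That lemma also gives $X\boxtimes Y=X\times Y$ for exponentiable $X$, and then $[X,Z]$ is the coreflection of $Z^X$. If $X$ and $Z$ are injective, so is $Z^X$, whence $[X,Z]=Z^X$.

Finally, every Cartesian closed subcategory containing $\Delta$ is contained in $\RECT$, by Corollary \ref{cor:gen} and Proposition \ref{prop:max}.
\end{proof}

The classical axioms of symmetry and separation can be added.

\begin{corollary}
Among symmetric spaces, the rectilinear ones form the largest Cartesian closed subcategory containing $\Delta_s$. The same holds among separated symmetric spaces, and, with $\Delta$ in place of $\Delta_s$, among separated spaces.
\end{corollary}
\begin{proof}
Both $\boxtimes$ and final structures preserve symmetry, so the construction of $[X,Z]$ can be carried out with symmetric $Y$ only. If $X$ and $Z$ are separated, then so are $X\boxtimes Z$ and $[X,Z]$, because the projections, respectively the evaluations at points, are jointly injective $\Delta$-functors. The spaces $\Delta$ and $\Delta_s$ are separated and exponentiable. Maximality follows from Corollary \ref{cor:gen}, Remark \ref{rem:sym} and Proposition \ref{prop:max}.
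\end{proof}

\subsection{Example: subspaces of the square}

We show that $\RECT$ goes beyond what exponentiable spaces provide. Assume that $*$ is not the minimum, and choose a block $(\sigma,\tau)$ with generator $\gamma$ and gauge $g_0$. Rescaling $\gamma$, we may assume that $\gamma(\sigma)>2$. On $B=[0,1]^2$ put $a(x,x)=k$ and
\[
a(x,y)=f_{|x_1-y_1|,\ \gamma^{-1}(|x_2-y_2|)}\qquad(x\neq y).
\]
This is a symmetric space, and
\[
U_{g_0}(x,y)=\{p\in Q\mid p>(|x_1-y_1|,|x_2-y_2|)\}.
\]
Any other gauge $g$ is constantly $0$ or constantly $\infty$ on $(\sigma,\tau]$. In the first case $U_g(x,y)=\{p\in Q\mid p>(|x_1-y_1|,0)\}$, and in the second $U_g(x,y)$ is empty for $x\neq y$. By Proposition \ref{prop:exp}, the sides of $B$ and all Euclidean dense subsets of $B$ are exponentiable.

Let $\zeta$ be an increasing homeomorphism of $[0,1]$ and $\mu$ its Stieltjes measure. Recall that $\zeta$ is \emph{singular} if $\mu$ is singular with respect to Lebesgue measure $\lambda$. Such homeomorphisms exist \cite{Sal43}.

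\begin{proposition}\label{prop:sing}
The graph $\Gamma=\{(s,\zeta(s))\mid s\in[0,1]\}\subseteq B$ is rectilinear if and only if $\zeta$ is singular. It is never exponentiably generated.
\end{proposition}
\begin{proof}
Let $\zeta$ be singular and $\delta>0$. There is a finite union $A$ of intervals with $\lambda(A)<\delta$ and $\mu([0,1]\setminus A)<\delta$. Hence every interval $[s,s']$ has arbitrarily fine partitions into intervals $J$ with $\sum_J\min(\lambda(J),\mu(J))<2\delta$. Enlarging the vectors $(\lambda(J),\mu(J))$ slightly gives the required staircases for $g_0$. For the other gauges, enlarge the vectors $(\lambda(J),0)$ or use stationary steps.

Conversely, take a $\delta$-staircase for $g_0$ from $(0,0)$ to $(1,1)$ in $\Gamma$, with labels $(r_i,t_i)$. The intervals between successive abscissae cover $[0,1]$. Those with $r_i\le t_i$ have total $\lambda$-measure at most $\delta$, and the others have total $\mu$-measure at most $\delta$. Since $\delta$ is arbitrary, $\zeta$ is singular.

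Finally, let $h:Y\to\Gamma$ be a $\Delta$-functor with $Y$ exponentiable, and let $(r,t)\in U_{g_0}(y,y')$. Write $h(y)=(s,\zeta(s))$ and $h(y')=(s',\zeta(s'))$. Applying Proposition \ref{prop:exp} to $(\delta,t-\delta)+(r-\delta,\delta)$, we find $s''$ with $|s-s''|<\delta$ and $|\zeta(s'')-\zeta(s')|<\delta$. Letting $\delta\to0$ gives $s=s'$. So the final structure for all such maps $h$ has no $g_0$-steps between distinct points, and it differs from the structure of $\Gamma$.
\end{proof}

\begin{theorem}
For a continuous t-norm $*$, the following assertions are equivalent.
\begin{enumerate}
\item $*$ is the minimum.
\item Every rectilinear space is exponentiable.
\item Every rectilinear space is exponentiably generated.
\item The exponentiable spaces form a Cartesian closed category.
\end{enumerate}
\end{theorem}
\begin{proof}
For the minimum all gauges are of the second kind, so (2) follows from Lemma \ref{lem:cut} and Proposition \ref{prop:exp}. Clearly (2) implies (3), and it implies (4) by Theorem \ref{thm:main}. Proposition \ref{prop:sing} shows that (3) implies (1).

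Assume now that (1) fails and (4) holds. Let $L\subseteq B$ be the union of the bottom side and the right side, and let $D_0,D_1$ be disjoint dense subsets of $B\setminus L$. Let $S=\{0,1\}$, with distance $k$ from $0$ to $1$ and $\bot$ from $1$ to $0$, and put
\[
Z=\big((L\cup D_0)\times\{0\}\big)\cup\big((L\cup D_1)\times\{1\}\big)\subseteq B\times S.
\]
By Proposition \ref{prop:exp}, $S$ and $Z$ are exponentiable. Let $E$ be their exponential in the category of exponentiable spaces, where products are the usual ones. The points of $E$ are the $\Delta$-functors $S\to Z$. These are the constant maps and the maps $\hat x:i\mapsto(x,i)$ with $x\in L$. On each of the two sides making up $L$, the map $x\mapsto\hat x$ is a $\Delta$-functor into $E$. For the gauge $g_0$ we therefore have a path from $\widehat{(0,0)}$ through $\widehat{(1,0)}$ to $\widehat{(1,1)}$ with labels $(\frac32,\frac12)$ and $(\frac12,\frac32)$.

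As $E$ is exponentiable, there is also a path between the same end points, through some $\varphi\in E$, with labels $(\frac12,\frac32)$ and $(\frac32,\frac12)$. Evaluations at $0$ and $1$ are $\Delta$-functors $E\to Z$. Hence $\varphi(1)$ lies in the layer $1$ and $\varphi(0)$ in the layer $0$, so that $\varphi=\hat x$ with $x\in L$. The two labels then give $x_1<\frac12$ and $x_2>\frac12$, which is impossible in $L$.
\end{proof}

\begin{remark}
The requirement that the subcategory contain $\Delta$ cannot be omitted from Theorem \ref{thm:main}. The categories enriched in the frame $(\Delta,\wedge)$ form a Cartesian closed subcategory of $\PROBMET$. It contains the two-point space with distance $f_{1,1}$, which is not rectilinear. So there is no largest Cartesian closed subcategory overall. Nor can continuity of $*$ be weakened to left continuity, by Examples \ref{ex:tnorm}(2). We leave open whether a largest Cartesian closed subcategory containing $\V$ exists for every quantale satisfying \eqref{eq:I}; this includes the case of the discontinuous t-norms satisfying the conditions of Proposition \ref{prop:tnorm}.
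\end{remark}

\end{document}
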